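\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\sloppy

\title[Excluded minors for lifted-graphic matroids]{The large quasi-graphic excluded minors for lifted-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe explicitly all sufficiently large $3$-connected quasi-graphic excluded minors for the class of lifted-graphic matroids. They form two families, one built from graphs with four terminals and the other from circulant graphs.
\end{abstract}

\maketitle

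\section{Introduction}

The {\em lifted-graphic} matroids of Zaslavsky~\cite{Zas} are the matroids $M'\del e$ for which $M'/e$ is graphic. A connected graph $G$ is a {\em framework} for a matroid $M$ if $E(G)=E(M)$, $r(M)\le |V(G)|$, and, for each vertex $v$, no non-loop edge at $v$ is in the closure of $E(G-v)$. The {\em quasi-graphic} matroids of Geelen, Gerards, and Whittle~\cite{GGW} form a minor-closed class containing the lifted-graphic matroids. A $3$-connected matroid is quasi-graphic exactly when it has a framework.

Chen and Geelen~\cite{CG} found infinitely many excluded minors for the lifted-graphic matroids, all of them quasi-graphic, and suggested that the large excluded minors might nevertheless be described explicitly. We give such a description for those that are $3$-connected and quasi-graphic. There are two families.

Let $H$ be a connected graph with four distinct {\em terminals} $a,b,c,d$. A {\em linkage} is the union of two vertex-disjoint paths whose ends are the four terminals. Its {\em type} is $ab|cd$, $ac|bd$, or $ad|bc$, according to how it pairs them. To {\em reroute} a linkage is to replace one of its paths so as to obtain another linkage. Let $\cF$ be a set of linkages that is closed under rerouting. In the {\em linkage matroid} $L(H,\cF)$, a set $Y\subseteq E(H)$ has rank $r_{M(H)}(Y)-1$ if $Y$ connects all four terminals or contains a linkage outside $\cF$, and has rank $r_{M(H)}(Y)$ otherwise. We call $L(H,\cF)$ {\em critical} if $\cF$ has members of all three types and, for each edge $e$,
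\begin{itemize}
\item for some type, $e$ is in every member of $\cF$ of that type, and
\item for some type, $e$ joins the two paths of every member of $\cF$ of that type.
\end{itemize}

For even $n$, let $R_n$ be the graph on $\bZ_n$ in which each $i$ is joined to $i+2$ and to $i+3$. The set $X$ of edges of length two forms two disjoint cycles. Let $(R_n,\cB)$ be a biased graph in which these two cycles are unbalanced and every cycle that misses three consecutive vertices is balanced. (For example, let $\cB$ be the set of cycles with even winding number.) Then $X$ is a circuit-hyperplane of the lift matroid $LM(R_n,\cB)$, and relaxing $X$ gives a {\em relaxed circulant}.

\begin{theorem}\label{examples}
All sufficiently large critical linkage matroids and relaxed circulants are excluded minors for the class of lifted-graphic matroids.
\end{theorem}

\begin{theorem}\label{main}
Every sufficiently large $3$-connected quasi-graphic excluded minor for the class of lifted-graphic matroids is a critical linkage matroid or a relaxed circulant.
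\end{theorem}

The excluded minors for lifted-graphic matroids in~\cite{CG}, which build on relaxations due to Chen and Whittle~\cite{CW}, are critical linkage matroids. The relaxed circulants appear to be new. The matroids $L(H,\emptyset)$ are the even-cycle matroids with a blocking pair. Their three representations, related by Lov\'asz flips, and the use of $T$-joins to compare representations, come from the theory of even-cycle matroids; see Guenin, Pivotto, and Wollan~\cite{GPW}.

Critical linkage matroids are plentiful. Take disjoint sets $V_a,V_b,V_c,V_d$ of equal size, each containing its terminal. For each of the pairs $ac,bd,ad,bc$, join the two terminals by a path that covers the corresponding two sets and alternates between them. Let $H$ be the union of these paths, and let $\cF$ consist of the two linkages that they form and all linkages of type $ab|cd$. If there is a linkage of the last type, then $L(H,\cF)$ is critical. For instance, let $V_a$ be an odd square grid, traversed row by row by the $ac$-path and column by column by the $ad$-path, and let $a$ and $b$ have a common neighbour in $V_c$. Then $H$ has a large grid minor. So, contrary to a conjecture in~\cite{CG}, the excluded minors have unbounded branch-width.

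Theorem~\ref{main} uses well-quasi-ordering, and we obtain no explicit bound on the size. We do not treat frame matroids, and we leave open whether the two hypotheses can be dropped. An excluded minor that is not quasi-graphic is an excluded minor for the quasi-graphic matroids, and Chen and Geelen conjecture that there are only finitely many of those. We expect the following.

\begin{conjecture}
All but finitely many excluded minors for the class of lifted-graphic matroids are critical linkage matroids or relaxed circulants.
\end{conjecture}

\section{Preliminaries}

Our matroid terminology is that of Oxley~\cite{Oxley}. We identify subgraphs with their edge sets and write $+$ for symmetric difference. The set of edges at $v$, including loops, is $\delta(v)$. The set of odd-degree vertices of $Y$ is $\partial Y$, and $Y$ is a {\em $T$-join} if $\partial Y=T$. The {\em cuts} of a binary matroid are the members of its cocycle space. Loops are ignored in graph connectivity.

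Let $G$ be a framework for $N$. A cycle is {\em balanced} if it is a circuit of $N$, and a subgraph is balanced if all its cycles are. A {\em bracelet} is the union of two vertex-disjoint unbalanced cycles; we call it {\em free} if it is independent. The following facts are from~\cite{GGW} and from Bowler, Funk, and Slilaty~\cite{BFS}.
\begin{itemize}
\item[(F1)] No theta has exactly two balanced cycles. The circuits of $N$ are the balanced cycles; the thetas and the pairs of cycles with one common vertex that contain no balanced cycle; the non-free bracelets; and the free bracelets together with a minimal path joining their cycles.
\item[(F2)] If a cycle is in one free bracelet, then every bracelet containing it is free.
\item[(F3)] Connected subgraphs of $G$, and graphs obtained by contracting non-loop edges, are frameworks for the corresponding minors. If $r(N)<|V(G)|$, then $N=M(G)$. If $N$ is $3$-connected and $|E(N)|\ge4$, then $G$ is $2$-connected.
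\end{itemize}
Thus, if $G$ has no free bracelet, then $N$ is lifted-graphic. A connected subgraph with $m$ vertices has rank $m-1$ if it is balanced and rank $m$ otherwise. By submodularity, two connected balanced subgraphs with non-empty connected intersection have a balanced union. So the edges from a vertex $x$ to a connected balanced subgraph $K$ of $G-x$ fall into {\em classes}, where two edges are in the same class if their union with $K$ is balanced. Adding to $K$ one class at each of several vertices leaves it balanced.

\begin{lemma}\label{U24}
Let $Y$ be a cycle of a free bracelet and let $J$ be a subgraph containing $Y$. If a union $K$ of unbalanced components of $J-V(Y)$ has two neighbours on $Y$ in $J$, then $(N|J)/K$ is non-binary.
\end{lemma}

\begin{proof}
Take edges $f,f'$ of $J$ from $K$ to distinct vertices of $Y$, and edges $g,g'$ from the two arcs of $Y$ between these vertices. By (F1) and (F2), these four edges form a $U_{2,4}$ once $K$ and $Y-\{g,g'\}$ are contracted.
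\end{proof}

A matroid $N$ is lifted-graphic if and only if there is a graphic matroid $Q$ on $E(N)$ such that $r_N-r_Q$ is non-decreasing with values in $\{0,1\}$. We call $Q$ a {\em graphic quotient} of $N$. Monotonicity is equivalent to each circuit of $N$ being a union of circuits of $Q$. A set $Y$ is {\em light} if $r_N(Y)=r_Q(Y)$ and is {\em heavy} otherwise. If $Y$ is light, then $N|Y=Q|Y$; if $Y$ is heavy, then $N/Y=Q/Y$. Submodularity of $r_Q$ shows that a modular pair of heavy sets of $N$ has a heavy intersection. The {\em support} of $Q$ in $G$ is the set $T$ of vertices $v$ for which $G-v$ is light. Every heavy set has an edge at each vertex of $T$.

\begin{lemma}\label{support}
Let $G$ be a framework, with a free bracelet, for a loopless matroid $N$, and let $T$ be the support of a graphic quotient $Q$. Then $T\ne\emptyset$. If $G$ is $2$-connected, then $\delta(v)$ is a cocircuit of $Q$ for each $v\notin T$, and $T$ meets every non-loop cycle of a free bracelet.
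\end{lemma}

\begin{proof}
Heavy flats of $N$ are flats of $Q$. So, if $T=\emptyset$, then $Q=M(G)$ by (F3), and no bracelet is free. Now let $G$ be $2$-connected. Each $\delta(v)$ is a cocircuit of $N$, and it is one of $Q$ when its complement is heavy.

Let $Y\cup Y'$ be a free bracelet, where $Y$ is not a loop, and let $K$ be the component of $G-V(Y)$ containing $Y'$. By Lemma~\ref{U24}, the graph $G[V(K\cup Y)]$ is heavy and $K$ is light. If $T$ misses $Y$, then $T\subseteq V(K)$. Delete the vertices outside $K$ one at a time, keeping the graph connected. When $v$ is deleted, the current graph and $G-v$ are a modular pair of heavy sets. So $K$ is heavy, a contradiction.
\end{proof}

Let $X=C_1\cup C_2$ be a free bracelet. A path outside $X$ that meets $X$ exactly in its ends is a {\em rung} if it joins $C_1$ to $C_2$, and is an {\em ear} otherwise. We say that $G$ is {\em $k$-thick} if it has a free bracelet and every free bracelet has $k$ disjoint rungs. Deleting or contracting an edge lowers the thickness by at most two, provided that a free bracelet remains.

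\begin{lemma}\label{reduce}
A $k$-thick framework with $k\ge3$ can be reduced to a loopless $3$-connected $k$-thick framework by deleting balanced blocks and by replacing balanced subgraphs attached at two vertices with single edges.
\end{lemma}

\begin{proof}
Consider a separation of order at most two. Some rung of $X$ avoids the separator; call the side that does not contain it small. A cycle in the small side with at most one vertex in the separator is disjoint from some $C_j$ that lies in the other side. By (F2) and thickness, that cycle is balanced. So each bridge of the separator in the small side is balanced, and reducing it preserves thickness.
\end{proof}

Finally, consider graphs whose vertices are labelled by subsets of a fixed finite set. A {\em labelled minor} is a minor in which the label of each vertex is contained in the label of some vertex of its branch set.

\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{wqo}
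These graphs are well-quasi-ordered by labelled minors. Thus every class of them has finitely many minimal members.
\end{theorem}

\section{Linkage matroids}

Let $G_{ab|cd}$ be obtained from $H$ by identifying $a$ with $b$ and $c$ with $d$. Define $G_\tau$ likewise for the other types $\tau$.

\begin{lemma}\label{three}
$L(H,\cF)$ is a matroid. Each $G_\tau$ is a framework for it, whose free bracelets are the members of $\cF$ of type $\tau$. If $L(H,\cF)$ is critical, then its proper minors are lifted-graphic.
\end{lemma}

\begin{proof}
Suppose that the rank correction applies to $Y\cup\{e\}$ but not to $Y$. Since $\cF$ is closed under rerouting, $e$ joins two components of $(V(H),Y)$ that contain terminals, and these two components are determined by $Y$. The rank axioms follow. Adding to $G_\tau-v$ a non-loop edge at $v$ raises the rank in $M(H)$ and does not change the correction, so $G_\tau$ is a framework. Each of its unbalanced cycles contains an identified vertex, so its bracelets are the linkages of type $\tau$. In the critical case, for each $e$, some $G_\tau\del e$ and some $G_\tau/e$ have no free bracelet.
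\end{proof}

For the rest of this section, $G$ is a loopless $3$-connected $5$-thick framework for $N$, and $X=C_1\cup C_2$ is a free bracelet. We call $\{x,y\}\subseteq V(G)$ a {\em pinch pair} if $G-\{x,y\}$ is balanced and each of $x$ and $y$ has exactly two classes of edges to it. A pinch pair has one vertex on each of $C_1$ and $C_2$. If $N=L(H,\cF)$ and $G=G_{ab|cd}$, then the two identified vertices form a pinch pair.

\begin{lemma}\label{split}
If $\{x,y\}$ is a pinch pair, then there is a set $Z$ of edges joining $x$ to $y$ such that $N\del Z=L(H,\cF)$ and $G\del Z=G_{ab|cd}$ for some $H$ and $\cF$. If $\cF$ omits a type, then $N$ is lifted-graphic.
\end{lemma}

\begin{proof}
Let $K=G-\{x,y\}$. Split $x$ into $a,b$ and $y$ into $c,d$ according to the classes. If an $xy$-edge is spanned by $K$ together with one class at each of $x$ and $y$, then put it between the terminals of two such classes. Let $H$ be the resulting graph and let $Z$ be the set of remaining $xy$-edges.

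Deleting from $H$ one of $a,b$ and one of $c,d$ leaves a balanced subgraph of $G$, while a minimal path of $H$ containing $\{a,b\}$ or $\{c,d\}$ is an unbalanced cycle of $G$. Hence each edge of a cycle of $H$ is spanned in $N$ by the rest of the cycle. By (F1), a forest of $H$ has nullity one in $N$ if it connects all terminals or contains a dependent linkage, and is independent otherwise. So $N\del Z=L(H,\cF)$, where $\cF$ is the set of independent linkages.

Add the edges of $Z$ to $G_\tau$ between its two identified vertices. By the definition of $Z$, this gives a framework for $N$, and it creates no bracelet. The last statement follows.
\end{proof}

We call $H$ {\em firm} if no vertex separates one terminal from the other three.

\begin{lemma}\label{unique}
If $N=L(H,\cF)$ and $G=G_{ab|cd}$, where $H$ is firm and $\cF$ has all three types, then $G$ has only one pinch pair.
\end{lemma}

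\begin{proof}
Let $x\in V(C_1)$ and $y\in V(C_2)$ arise from $a,b$ and from $c,d$. Suppose that $x'\in V(C_1)$ and $y'\in V(C_2)$ form another pinch pair, with $y'\ne y$, say. Some rung avoids $x,y,x',y'$.

First let $x'\neq x$. The graph $H-\{x',y'\}$ has no $ab$-path and no $cd$-path. Because of the rung, we may assume that some component $K$ of it contains $a$ and $c$. Let $K'$ be the union of the components containing $b$ or $d$. An edge from $x'$ to $K$ and an edge from $x'$ to $K'$ lie in an unbalanced cycle of $G-y'$. So the edges from $x'$ to $K'$ are in one class. Take a member of $\cF$ of type $ac|bd$. If its $bd$-path meets $K$, then that path uses both $x'$ and $y'$, and so the $ac$-path lies in $K$. Otherwise we can reroute the $ac$-path into $K$. As $H$ is firm, we can now reroute the $bd$-path into $K'\cup\{x'\}$. The result is a balanced cycle in $\cF$, a contradiction.

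Now let $x'=x$. Let $K_c$ and $K_d$ be the distinct components of $H-\{a,b,y'\}$ containing $c$ and $d$. We may assume that $K_c$ contains $C_1-x$ and, as $H$ is firm, that $b$ has a neighbour in $K_d$. Relative to $G-\{x,y'\}$, an edge from $b$ to $K_c$ differs in class from the edges from $a$ to $K_c$ and from the edges from $b$ to $K_d$. So those edges are all in one class. In a member of $\cF$ of type $ac|bd$, one path avoids $y'$, and hence lies in $K_c\cup\{a\}$ or $K_d\cup\{b\}$. Rerouting the second path into the other of these sets again gives a balanced cycle.
\end{proof}

The next lemma will be used to find pinch pairs.

\begin{lemma}\label{test}
Let $x\in V(C_1)$ and $y\in V(C_2)$, and let $P_0$ be a rung avoiding them. Obtain $X^-$ from $X$ by deleting one edge at each of $x$ and $y$, and obtain $X^+$ by deleting the other two instead. Then $\{x,y\}$ is a pinch pair, provided that
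\begin{itemize}
\item[(i)] each cycle with at most one vertex on $X$ is balanced,
\item[(ii)] for each ear $P$, one of $X^\pm\cup P$ is balanced, and
\item[(iii)] for each rung $P$ internally disjoint from $P_0$, one of $X^\pm\cup P_0\cup P$ is balanced.
\end{itemize}
\end{lemma}

\begin{proof}
By (i) and (ii), each bridge of $X$, with $x$ and $y$ deleted, has a balanced union with $X-\{x,y\}$. So $G-\{x,y\}$ is balanced by (iii). By $3$-connectivity, an edge outside $X$ from $x$ to $G-\{x,y\}$ is in an ear, or in a rung that avoids $y$ and is internally disjoint from $P_0$. So it is in the class of an edge of $C_1$. The same holds at $y$.
\end{proof}

\section{Pinch pairs}

Here we show that large critical linkage matroids are not lifted-graphic. The main step is the following lemma, which is also central to the proof of Theorem~\ref{main}.

\begin{lemma}\label{key}
Let $G$ be a loopless $3$-connected $100$-thick framework for a lifted-graphic matroid $N$. Then $G$ has a pinch pair. Moreover, if $N=L(H,\cF)$ and $G=G_{ab|cd}$ with $H$ firm, then $\cF$ omits a type.
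\end{lemma}

\begin{proof}
By Lemma~\ref{unique}, we may assume that $G$ has at most one pinch pair. Let $Q=M(G')$ be a graphic quotient with $G'$ connected, let $T$ be its support, and let $\cZ$ be its cycle space. Let $X=C_1\cup C_2$ be any free bracelet, with disjoint rungs $P_1,\dots,P_{100}$. By Lemma~\ref{U24}, the sets $X\cup P_1\cup P_2$ and $X\cup P_3\cup P_4$ are heavy. They are a modular pair, so $X$ is heavy. Hence $T$ is the union of the sets $T_j=T\cap V(C_j)$, which are non-empty by Lemma~\ref{support}. Since $X$ was arbitrary, (F2) shows that
\begin{equation}\label{star}
\text{every unbalanced cycle disjoint from $C_{3-j}$ contains $T_j$.}
\end{equation}
So the circuits of $Q/X=N/X$ are the rungs, the ears, and the cycles with at most one vertex on $X$.

\begin{claim}\label{circuit}
Every free bracelet is a circuit of $Q$.
\end{claim}

\begin{proof}[Subproof]
The set $X$ contains a unique circuit $O$ of $Q$. Suppose that $D=X-O$ is non-empty. For each rung $P$, the set $X\cup P$ is a circuit of $N$, so $D\cup P$ is a circuit of $Q/O$. Thus $D,P_1,\dots,P_{100}$ are internally disjoint paths between two vertices of $G'/O$. One of these two is the contracted vertex, since otherwise some light forest $P_i\cup P_j$ would be a circuit of $Q$. So $D$ is a path of $G'$ from a vertex $h$ outside $O$ to a vertex $s_0$ of $O$, and each rung $P$ is a path from $h$ to a vertex $s(P)$ of $O$. Order $O$ linearly, starting at $s_0$, and number the $P_i$ in this order.

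Call the cycles $P_i\cup P_{i+1}\cup O[s(P_i),s(P_{i+1})]$ of $G'$ {\em cells}. Fix one vertex in each of $T_1$ and $T_2$. Each is incident with at most four cells, so seven consecutive cells avoid both. These cells are light, so they are circuits of $N$, and hence cycles of $G$. They form a ladder with one rail in $C_1$ and one in $C_2$. Let $P_0$ be its first rung.

In the third cell, choose a vertex $s$ of $O$ at which an edge of $C_1$ meets an edge of $C_2$. That cell has vertices $x\in V(C_1)$ and $y\in V(C_2)$, each with one rail edge before $s$ and one after $s$. Obtain $X^-$ by deleting their edges after $s$, and $X^+$ by deleting their edges before $s$. We check the conditions of Lemma~\ref{test}.

For a rung $P$, one of $X^\pm\cup P$ contains a cycle of $G'$ through $P$ and $D$. Both of $X^\pm\cup P_0$ contain such a cycle through $P_0$. A set of nullity two in $Q$ is dependent in $N$, so (iii) holds. Next let $P$ be an ear on $C_1$, or a cycle meeting $X$ only in one vertex of $C_1$. The light set $C_1\cup P$ contains a circuit of $N$, and this is a cycle of $G'$ that meets $X$ in a path of $G'$. That path has no edge of $C_2$, so it cannot contain both edges of $X$ at $x$. With~\eqref{star} and symmetry, this gives (i) and (ii).

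So $\{x,y\}$ is a pinch pair. The fifth cell gives another, a contradiction.
\end{proof}

For each rung $P$ there is now a path $I(P)$ of the cycle $X$ of $G'$, unique up to complementation in $X$, such that $P\cup I(P)\in\cZ$. Let $\cW=\{Y\subseteq E(G):\partial Y\in\{\emptyset,T\}\}$, where $\partial$ is taken in $G$.

\begin{claim}\label{joins}
Both $|T_1|$ and $|T_2|$ are odd, each $P\cup I(P)$ is a $T$-join, and $\cZ$ is a subspace of $\cW$ of index two.
\end{claim}

\begin{proof}[Subproof]
By Lemma~\ref{support}, $\partial Y\subseteq T$ for each $Y\in\cZ$. Let $Y=P\cup I(P)$. Both $Y$ and $Y+X$ are independent in $N$, and hence heavy. So $\partial Y$ contains each vertex of $T$ that is not an end of $P$. Also, $\partial Y$ has an odd number of vertices on each $C_j$.

If $|T_1|$ is even, it follows that every rung $P$ has an end in $T_1$ and that $I(P)\cap C_1$ is a $T_1$-join. We may then assume that $I(P_1)\cap C_1=I(P_2)\cap C_1$. So $P_1\cup P_2\cup C_2$ is dependent in $Q$. But it is independent in $N$, and is light because it avoids the end of $P_3$ in $T_1$. Thus $|T_1|$, and likewise $|T_2|$, is odd, and $\partial Y=T$.

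Every other circuit of $Q/X$ extends, within one $C_j$, to a light circuit of $N$. This circuit has no vertex of odd degree unless it is a theta. In that case its three cycles form free bracelets with $C_{3-j}$, whose sum $C_{3-j}$ is in $\cZ$ by~\ref{circuit}. This is impossible, as $C_{3-j}$ is light and independent. So $\cZ\subseteq\cW$, and the index follows by counting dimensions.
\end{proof}

Call a member of $\cW$ {\em even} if it is in $\cZ$, and {\em odd} otherwise. Thus $C_1$ and $C_2$ are odd. A cycle that misses a vertex of $T$ is light, so it is balanced exactly when it is even. A cycle containing $T$ is the union of two $T$-joins. If exactly one of these is even, then the cycle is heavy and has nullity one in $Q$, so it is unbalanced. If both are even, then it is balanced. So odd cycles are unbalanced and, calling an unbalanced even cycle {\em wild},
\begin{equation}\label{wild}
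\parbox{0.8\textwidth}{every wild cycle is a circuit of $Q$, contains $T$, and contains no even $T$-join.}
\end{equation}
Note that $\{v,w\}$ is a pinch pair if all cycles of $G-\{v,w\}$ are even and every wild cycle contains both $v$ and $w$.

Call $v\in V(C_j)-T$ {\em mixing} if its two edges in $X$ separate two edges of $C_{3-j}$ on the cycle $X$ of $G'$.

\begin{claim}\label{partner}
If no vertex of $C_2$ is mixing, then each $t\in T_1$ forms a pinch pair with a vertex of $T_2$.
\end{claim}

\begin{proof}[Subproof]
The edges at $t$ divide the cycle $X$ of $G'$ into two arcs. An even number of vertices of $C_2$ have an edge in each arc, and all of them are in $T_2$. So some $t'\in T_2$ has both edges in one arc. For a rung $P$ avoiding $t$ and $t'$, the path $I(P)$ has exactly one edge at each of them. After complementing, these are the same two edges for all such $P$. Adding two of the sets $P\cup I(P)$ shows that the cycles of $G-\{t,t'\}$ formed by two rungs and $X$ are even. By~\eqref{star}, so are the cycles of $G-\{t,t'\}$ that avoid $C_1$ or $C_2$. These cycles span the cycle space of $G-\{t,t'\}$, so the claim follows from~\eqref{wild}.
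\end{proof}

Let $v\in V(C_1)$ be mixing. The two sides of the bond $\delta(v)$ of $G'$ partition $E(G-v)$ into sets $A$ and $B$, both meeting $C_2$. If $Y\in\cZ$ avoids $v$, then $Y\cap A\in\cZ$. Call a vertex of $G-v$ {\em shared} if it has edges in both $A$ and $B$. Write $\delta_A(w)=\delta(w)\cap A$ and $R=\partial(C_2\cap A)$.

\begin{claim}\label{mixing}
We have $|T_1|=1$, and either
\begin{itemize}
\item[(a)] exactly one shared vertex $w$ is outside $T$, it is mixing, and $\{v,w\}$ is a pinch pair whose classes at $w$ are given by $A$ and $B$, or
\item[(b)] the set of shared vertices is $T$, and $|T_2|\ge3$.
\end{itemize}
\end{claim}

\begin{proof}[Subproof]
Call a shared vertex $w$ a {\em gate} if $\delta_A(w)$ meets every even set in $G-v$ evenly. Every shared vertex outside $T$ is a gate. Let $w$ be a gate. As $G-v$ is $2$-connected, one of its cycles meets $\delta_A(w)$ once. So each $Y\in\cW$ avoiding $v$ has the parity of $|Y\cap\delta_A(w)|$. In particular, $w\in R$. If $w\notin T$, then a wild cycle missing $v$ or $w$ would contain a $T$-join missing both, contrary to~\eqref{wild}. So in that case $\{v,w\}$ is a pinch pair, and $w$ is mixing.

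Suppose that one side, say $A$, contains no even $T$-join. Then every shared vertex is a gate, and so lies on $C_2$. The side $B$ contains a $T$-join $P\cup I(P)$, so no edge of $A$ meets $T_1$. A wild cycle avoiding $v$ lies in one side, so it would lie in $B$ and have even $T$-joins. Hence $v$ forms a pinch pair with every gate, including those in $T$. As $|R|\ge2$, this is a contradiction.

So both sides contain even $T$-joins, and every vertex of $T$ is shared. For rungs $P$ avoiding $v$, choose $I(P)$ to avoid $v$. The even sets in $G-v$ are spanned by the circuits $P\cup I(P)$ and by circuits of $Q$ with no vertex of odd degree, so each side contains some $P\cup I(P)$. If $P\subseteq A$ and $P'\subseteq B$ are rungs, then $I(P)$ and $I(P')$ are disjoint. By~\ref{joins}, their edges in $C_1$ make up the subpath of $C_1-v$ between $P$ and $P'$, and this subpath contains $T_1$. So no rung ends strictly between the first and last vertices, $t$ and $t'$, of $T_1$ on $C_1-v$. By~\eqref{star}, no ear joins the two components of $C_1-\{t,t'\}$. Since $G$ is $3$-connected and $|T_1|$ is odd, $|T_1|=1$.

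If some shared vertex is outside $T$, then (a) holds. Otherwise $R$ is a non-empty even subset of $T_2$, and (b) holds.
\end{proof}

In case (b), applying~\ref{mixing} with $C_1$ and $C_2$ exchanged shows that no vertex of $C_2$ is mixing. So~\ref{partner} and~\ref{mixing} give a pinch pair in every case.

For the second statement, suppose that $\cF$ has all three types. Let $x\in V(C_1)$ and $y\in V(C_2)$ arise from $a,b$ and from $c,d$; they form the unique pinch pair. Extend parity linearly to all sets of edges. The parity of a cycle is that of its number of changes of terminal at $x$ and $y$. So the $xy$-paths that join $a$ to $c$ or $b$ to $d$ have one parity, and those that join $a$ to $d$ or $b$ to $c$ have the other. The members of $\cF$ of types $ac|bd$ and $ad|bc$ are wild cycles. If no vertex is mixing, then $T=\{x,y\}$ by~\ref{partner}, and one of these types contradicts~\eqref{wild}. So we may assume that $v\in V(C_1)$ is mixing.

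\begin{claim}
Case (a) of~\ref{mixing} does not occur.
\end{claim}

\begin{proof}[Subproof]
If it does, then $v=x$ and $w=y$. Applying~\ref{mixing} to $w$ gives $|T_2|=1$, and (a) holds for $w$ as well. Let $K$ be a component of $G-(T\cup\{x,y\})$ containing a rung. It has edges to both $x$ and $y$ and, by (a), these are in one class at each; say they go to $a$ and $c$. The $T$-joins in $G-\{x,y\}$ are even, so a member of $\cF$ of type $ac|bd$ has one vertex of $T$ on each path. Its $bd$-path therefore avoids $K$. Rerouting its $ac$-path through $K$ gives a wild cycle that misses a vertex of $T$, a contradiction.
\end{proof}

So (b) holds and, by~\ref{partner}, $T_1=\{x\}$ and $y\in T_2$. Consider the bipartite graph whose nodes are the components of $A$ and of $B$, in which each $t\in T$ is an edge joining the two components that contain $t$. It is connected and bridgeless. For $Y$ in the cycle space of $G-v$, either $Y$ or $Y+C_2$ is even, so $\partial(Y\cap A)$ is $\emptyset$, $T$, $R$, or $T-R$. Hence the bipartite graph consists of two cycles, $R$ and $T-R$, with one common node $B_0$; say $B_0\subseteq B$. Since $C_2$ runs through the nodes of the cycle $R$, the vertices of $T_2-R$ lie in $B_0$. Their number is odd, so $T-R=\{x,t\}$ for some $t$.

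Thus $G-v$ consists of $B_0$, a component $\Lambda$ of $A$ attached at $x$ and $t$, and a string of components with joints $w_1,\dots,w_m$, where $R=\{w_1,\dots,w_m\}$ and $w_1,w_m\in V(B_0)$. The set $D_i=\delta_A(x)+\delta_A(w_i)$ meets the even sets in $G-v$ evenly and meets $C_2$ once. So it determines the parity of the members of $\cW$ in $G-v$. A wild cycle avoiding $v$ would lie in $B_0$ and miss $D_1$. So every wild cycle contains $v$.

Suppose that $y=t$. We may choose the extension of parity so that it is given by $D_1$ on $G-v$. Take a wild member of $\cF$ whose two paths are odd. The path that avoids $v$ lies in $\Lambda$ or runs through the string, so all of $R$ is on one path. That path contains an $R$-join of $G-\{x,y\}$, which is odd because $C_2\cap A$ is. Adding it to the path gives an even $T$-join, contrary to~\eqref{wild}.

So $y=w_j$ for some $j$. As $m$ is even, we may assume that $j$ is odd. Let $K$ be the component of $G-\{v,x,y\}$ containing $C_2-y$. Name the terminals so that the edges of $B$ between $\{x,y\}$ and $K$ are at $a$ and $c$, and those of $A$ are at $b$ and $d$. By thickness, $a$ and $c$ both have neighbours in $K$. Call the other bridges of $\{x,y\}$ in $G-v$ {\em spare}. They lie in $B_0$, so each joins $a$ to $c$ or $b$ to $d$. Consider a member of $\cF$ consisting of an $ac$-path $L_1$ and a $bd$-path $L_2$.

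If $L_1$ avoids $v$, then it has no edge in $\Lambda$ or in the string after $y$, so it misses $D_m$. We can reroute $L_2$ through a spare bridge or, as $H$ is firm, through $\Lambda-t$, the vertex $v$, and the component between $y$ and $w_{j+1}$, avoiding $w_{j+1}$. Then $L_1$ must contain $T$, and hence an even $T$-join. So $L_1$ contains $v$, however it is rerouted. Thus $L_2$ is not in a spare bridge, and so it runs through $\Lambda$ and through the string after $y$.

If $j=1$, then $L_2\cap A$ is an even $T$-join. So $j\ge3$, and $L_1$ contains both $v$ and $w_{j-1}$. Since $H$ is firm, the one of these that is further from $c$ on $L_1$ can be reached from $c$ through the component between $y$ and $w_{j-1}$, avoiding the other. Rerouting gives a wild cycle that misses $v$ or $w_{j-1}$. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{notlifted}
If $\cF$ has all three types and some $G_\tau$ is $110$-thick, then $L(H,\cF)$ is not lifted-graphic.
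\end{lemma}

\begin{proof}
Suppose that a vertex $w$ separates a terminal from the other three, and choose $w$ as far from that terminal as possible. As all types occur, $w$ is not a terminal. Contract a path from the terminal to $w$, and delete the rest of the part cut off by $w$. All three types survive and the thickness drops by at most two. After at most four such steps, $H$ is firm. Now apply Lemma~\ref{reduce}. By firmness, no reduced subgraph has a terminal in its interior, so we still have a linkage matroid with a firm graph and all three types. The result follows from Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples} for linkage matroids]
If $L(H,\cF)$ is critical, then $H$ is the union of three linkages, so its maximum degree is at most six. For some type $\tau$, a third of the edges are rungs of every free bracelet of $G_\tau$. When $H$ is large, these edges contain a large matching, so $G_\tau$ is $110$-thick. Now apply Lemmas~\ref{three} and~\ref{notlifted}.
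\end{proof}

\section{Circulants}

We next finish the proof of Theorem~\ref{examples}, and prove Theorem~\ref{main} for matroids with a thick framework.

Let $G$ be a loopless $3$-connected $5$-thick framework for $N$, with a free bracelet $X=C_1\cup C_2$. A {\em section} is a set $S$, consisting of one vertex of one cycle of $X$ and one or two consecutive vertices of the other, such that $G-S$ is balanced. Suppose that $S$ and $S'$ are sections and that $C_1-(S\cup S')$ has two arcs. Then
\begin{equation}\label{arcs}
\text{these arcs are in different components of $G-(S\cup S')$.}
\end{equation}
Indeed, if a component $K$ contained both, then $K\cup(C_1-S)$ and $K\cup(C_1-S')$ would have a balanced union containing $C_1$. If each arc has a rung avoiding $S\cup S'$, then $C_2-(S\cup S')$ has two arcs, one in each of these components. This argument also applies in $G\del e$ for $e\notin X$.

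Call $G$ a {\em ring} if it has three-vertex sections $S_i$, for $i\in\bZ_8$, in cyclic order on $C_1$, with five disjoint rungs that avoid all the $S_i$ ending on $C_1$ between each consecutive pair. By~\eqref{arcs}, the $S_i$ are disjoint, they occur in the same order on $C_2$, and each bridge of $X$ is attached between two consecutive ones, inclusively. So $G$ is a cyclic union of {\em sectors} $G_i$, where $G_i$ runs from $S_i$ to $S_{i+1}$. Repeating the sectors periodically gives a two-ended infinite graph $\tilde G$. A {\em separator} is a finite vertex set that separates its two ends.

\begin{lemma}\label{ring}
Let $G$ be a ring. Each section of $G$ lifts to a separator of $\tilde G$. For $e\notin X$, each section of $G\del e$ lifts to a separator of $\tilde G\del\tilde e$, for any given lift $\tilde e$ of $e$. If $\tilde G$ has a separator of size two, then $N$ is lifted-graphic.
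\end{lemma}

\begin{proof}
Let $S$ be a section whose part on $C_1$ is in $G_0$. By~\eqref{arcs}, applied to $S$ and $S_4$, the set $S$ lies between $S_{-1}$ and $S_2$, and it separates them in $G_{-1}\cup G_0\cup G_1$, with $e$ deleted in the second case. This proves the first two statements.

A separator of size two has a vertex on each lifted cycle, and there is no whole sector between these vertices, because each sector has a rung. So we may assume that they are lifts of vertices $x$ and $y$ between $S_0$ and $S_2$. Each ear or rung avoids either the part of $X-\{x,y\}$ from $S_{-1}$ up to $x$ and $y$, or the part from there up to and including $S_3$. Take $P_0$ in $G_5$. Then the cycles required by Lemma~\ref{test} can be chosen to avoid a section, so $\{x,y\}$ is a pinch pair.

Take $H$ and $\cF$ as in Lemma~\ref{split}. We may name the terminals so that one component of $H-S_5$ contains $a$ and $c$, and another contains $b$ and $d$. Since $|S_5|=3$, at most one path of a linkage of type $ac|bd$ enters the component of the other's ends. Two reroutings therefore turn the linkage into a balanced cycle of $G-S_5$. So $\cF$ omits this type.
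\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples} for relaxed circulants]
Let $M$ be a relaxed circulant with $n$ large. The graph $R_n$ is a $4$-connected $110$-thick framework for $M$, its only free bracelet is $X$, and it is a ring. The edges of length three form three disjoint paths between the ends of $\tilde R_n$. So $R_n$ has no pinch pair by Lemma~\ref{ring}, and $M$ is not lifted-graphic by Lemma~\ref{key}.

Deleting an edge of $X$, or contracting an edge outside $X$, leaves no free bracelet. Contracting $\{i,i+2\}$ or deleting $\{i,i+3\}$ gives a ring with a separator of size two, coming from $\{i,i+1,i+2\}$ or from $\{i+1,i+2\}$. So all proper minors of $M$ are lifted-graphic.
\end{proof}

\begin{lemma}\label{thickcase}
If a $3$-connected excluded minor $M$ has a $1000$-thick framework $G$, then $M$ is a critical linkage matroid or a relaxed circulant.
\end{lemma}

\begin{proof}
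By Lemma~\ref{reduce}, $G$ is loopless and $3$-connected. Suppose that $G$ has a pinch pair, and apply Lemma~\ref{split}. Then $\cF$ has all three types, so $Z=\emptyset$ by Lemma~\ref{notlifted}. If an edge $e$ violated one of the two conditions for criticality, then $M\del e$ or $M/e$ would be a linkage matroid with all three types, contrary to Lemma~\ref{notlifted}. So $M$ is critical.

Now suppose that $G$ has no pinch pair. Choose a free bracelet $X$ with as few vertices as possible; its cycles have no chords. For $e\in X$, Lemmas~\ref{reduce} and~\ref{key} give a pinch pair in the reduction of $G/e$. This pair contains the contracted vertex, since otherwise it is a pinch pair of $G$. So the ends of $e$ are in a section, and hence $G$ is a ring. Similarly, for $e\notin X$, the graph $G\del e$ has a section of size two.

By Lemma~\ref{ring} and Menger's Theorem, three disjoint paths join the ends of $\tilde G$. Each meets every three-vertex separator exactly once. By Lemma~\ref{ring} again, they use every vertex of the lifted cycles, no edge of those cycles, and every other edge. As $G$ has minimum degree at least three, $X$ is spanning.

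Let $(u_i)_{i\in\bZ}$ and $(w_i)_{i\in\bZ}$ be the lifted cycles, and let $w_{\sigma(i)}$ and $w_{\pi(i)}$ be the successor and predecessor of $u_i$ on its path. Both $\sigma$ and $\pi$ are bijections. Let $\{u_i,u_{i+1},w_{c(i)}\}$ be a separator. Then $\sigma(l)\le c(i)$ exactly when $l<i$, and $\pi(l)<c(i)$ exactly when $l\le i+1$. After shifting indices, it follows that $c(i)=i$, $\sigma(i)=i+1$, and $\pi(i)=i-2$. Writing $u_i=2i$ and $w_i=2i+1$ gives $G=R_n$, where any three consecutive vertices form a section.

Every free bracelet $X'$ is spanning, so the same argument applies to it. In particular, each $4$-cycle alternates between $X'$ and its complement. So $X'$ consists of all edges of length two or of all edges of length three. The latter form one or three cycles, so $X'=X$. By (F1), $M$ is a relaxed circulant.
\end{proof}

\section{Chains}

It remains to find a thick framework. We first show that an excluded minor has no long, narrow, graphic part.

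Let $\Gamma$ be a graph with $E(\Gamma)\subseteq E(M)$ and with a stable set of vertices called {\em hubs}. Suppose that deleting the hubs leaves a union of connected graphs $B_1,\dots,B_m$, called {\em beads}, and that there are distinct vertices $s_0,\dots,s_m$ such that $B_i$ contains $s_{i-1}$ and $s_i$, the beads being otherwise disjoint. The {\em boundary} consists of $s_0$, $s_m$, and the hubs. We call $\Gamma$ a {\em chain} of length $m$ in $M$ if
\begin{itemize}
\item[(C1)] each cycle of $\Gamma$ is a union of circuits of $M$, and
\item[(C2)] no circuit of $M$ has exactly one edge at a non-boundary vertex of $\Gamma$.
\end{itemize}

The proof of the next lemma is a finite-state replacement argument of a standard kind; compare~\cite{Lag}.

\begin{lemma}\label{chain}
The length of a chain in an excluded minor $M$ is bounded in terms of its number of hubs.
\end{lemma}

\begin{proof}
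Suppose that $\Gamma$ is very long. For an interval of beads, record the hubs adjacent to it, and the pairs of hubs that can be joined through it by a path disjoint from some path across it. These records grow with the interval and take boundedly many values. So, after passing to a long subchain and merging consecutive beads, we may assume that each bead has the same record as the whole chain, and is adjacent to every hub. For $Y\subseteq E(\Gamma)$, let $\pi(Y)$ be the partition of the boundary given by the components of $Y$. Let $E_0=E(M)-E(\Gamma)$.

\begin{claim}\label{tame}
For $Y\subseteq E(\Gamma)$ and $F\subseteq E_0$, the number $r_M(Y\cup F)-r_{M(\Gamma)}(Y)$ depends only on $\pi(Y)$ and $F$.
\end{claim}

\begin{proof}[Subproof]
By (C1) and (C2), this number is unchanged if we add or delete an edge of $\Gamma$ without changing $\pi(Y)$. We show that such moves take any two sets with the same partition to a common form. First prune each to a forest with all leaves in the boundary. There is then a long interval $I$ of beads in which neither forest has an edge to a hub. So each forest $Y$ is empty on $I$ or crosses it by a path.

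Suppose that $\{s_0,s_m\}$ is a block of $\pi(Y)$. Then the other blocks are generated by recorded pairs. For each recorded pair within a block, use its own bead of $I$ to reroute the $s_0s_m$-path and insert a fixed path joining the pair. Delete the old connections between hubs, and reroute the rest of the $s_0s_m$-path in a fixed way.

Otherwise a path across $I$, if there is one, is connected to a hub. Join it to that hub at both ends of $I$, and delete its middle. In the beads that are now empty, insert a fixed tree on the hubs of each block. Delete everything else, apart from paths from $s_0$ and $s_m$ to hubs, and replace these by fixed paths.
\end{proof}

Give the boundary vertices distinct labels. A labelled minor $\Gamma'$ of $\Gamma$ that retains all these labels, on distinct vertices, gives a minor $M'$ of $M$ satisfying~\ref{tame} with the same function of $\pi(Y)$ and $F$. If $M'$ has a graphic quotient $Q'$, then $(E(\Gamma'),E_0)$ is a separation of bounded order in $M'$, and hence in $Q'$. So, in a binary representation of $Q'$, the spans of the two sides meet in a space $W$ of bounded dimension.

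A {\em dressing} of $\Gamma'$ assigns to its edges vectors in a binary space containing $W$. The {\em state} of a set $Y$ of edges is
\[\bigl(\pi(Y),\ \langle Y\rangle\cap W,\ r_{M(\Gamma')}(Y)-\dim\langle Y\rangle\bigr).\]
For the dressing given by $Q'$ the last entry is bounded, and we consider only dressings that obey this bound. The {\em profile} of a dressing lists the pairs of states of sets $Y\subseteq Y'$. It also lists the patterns of linear dependence among at most ten edges and a fixed basis of $W$, modulo the span of a set of other edges. There are boundedly many profiles. By Theorem~\ref{wqo}, as $\Gamma$ is large, we can choose a proper minor $\Gamma'$ whose dressings have the same set of profiles as those of $\Gamma$.

Now $M'$ has a graphic quotient $Q'$. Replace its dressing of $\Gamma'$ by a dressing of $\Gamma$ with the same profile, glued to $E_0$ along $W$. This gives a binary matroid $Q$ on $E(M)$. By~\ref{tame}, $r_M-r_Q$ is non-decreasing with values in $\{0,1\}$. Each minor of $Q$ with at most ten elements is isomorphic to a minor of $Q'$, so $Q$ is graphic by Tutte's excluded-minor theorem. Thus $M$ is lifted-graphic, a contradiction.
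\end{proof}

\section{Thick frameworks}

Theorem~\ref{main} follows from Lemma~\ref{thickcase} and the next result.

\begin{lemma}
For each $k$, every sufficiently large $3$-connected quasi-graphic excluded minor $M$ has a $k$-thick framework.
\end{lemma}

\begin{proof}
Throughout, ``bounded'' means bounded in terms of $k$. Let $G$ be any framework for $M$ that is not $k$-thick. It is $2$-connected and has a free bracelet $C\cup C'$ with fewer than $k$ disjoint rungs. By (F2), every bracelet containing a loop is free. No vertex $z$ meets all non-loop unbalanced cycles, since otherwise turning the loops into edges to $z$ would give a framework with no bracelet. So we may assume that $C$ is not a loop.

By Menger's Theorem, there is a partition $(U,U')$ of $V(G)$, with $V(C)\subseteq U$ and $V(C')\subseteq U'$, such that a set $S_0$ of fewer than $k$ vertices meets all edges between $U$ and $U'$. By (F2), an unbalanced cycle in $G[U]$ and one in $G[U']$ always form a free bracelet.

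\begin{claim}
A bounded set of vertices meets all non-loop unbalanced cycles of $G[U]$, and likewise for $G[U']$.
\end{claim}

\begin{proof}[Subproof]
We may assume that $G[U]\cup G[U']$ has a non-loop edge $e$ outside $C\cup C'$. One of $G\del e$ and $G/e$, say $G_1$, is $2$-connected, and it suffices to prove the claim for $G_1$. Let $T$ be the support of a graphic quotient of its matroid. By Lemma~\ref{support}, $T$ meets all the cycles in question, so we may fix $t\in T\cap U$.

Let $Y$ be a non-loop unbalanced cycle of $G_1[U]-t$. Since $G_1-t$ is light, Lemma~\ref{U24} shows that exactly one vertex $y$ of $Y$ has a neighbour in an unbalanced component of $G_1-t-V(Y)$. Let $\Omega$ be the component of $G_1-\{t,y\}$ containing $Y-y$. It avoids the unbalanced cycles of $G_1[U']$, and it contains a neighbour of $t$. We show that there are at most four such vertices $y$.

Otherwise take five, with their cycles $Y_i$ and components $\Omega_i$, partially ordered by the relation $y_j\in V(\Omega_i)$. If $y_2\in V(\Omega_1)$ and $y_3\in V(\Omega_2)$, then $Y_3$ is an unbalanced cycle in $\Omega_1$ disjoint from $Y_1$, contrary to the uniqueness of $y_1$. So we may assume that $y_1,y_2,y_3$ are incomparable, and that $y_1$ does not separate $y_2$ from $C'$ in $G_1-t$. Take $t_1\in T\cap V(Y_1)$. In $G_1-t_1$, the cycle $Y_2$ is joined from $y_2$ to $C'$, and from another vertex, through $t$, to $Y_3$. This contradicts Lemma~\ref{U24}.
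\end{proof}

Choose minimal such sets $S_U\subseteq U$ and $S_{U'}\subseteq U'$. Re-choose $C$ so that it meets $S_U$ in just one vertex. A {\em copy} of $C$ is a cycle of $G[U]$ with the same two edges at this vertex and with no other vertex in $S_U$; every copy is unbalanced. Do the same for $C'$, unless $S_{U'}=\emptyset$, in which case $C'$ is a loop and is its own only copy. A {\em witness} is a subgraph $J$ containing copies $Y$ of $C$ and $Y'$ of $C'$ such that the component of $J-V(Y)$ containing $Y'$ has two neighbours on $Y$. By Lemma~\ref{U24}, witnesses are non-binary.

Let $S$ be a bounded set containing $S_0\cup S_U\cup S_{U'}$ and the ends of the edges specified above. We shall enlarge $S$ by boundedly many vertices. Call an edge {\em special} if it is a loop or meets $S$, and {\em inner} otherwise. The inner edges form a balanced graph. Call $e$ {\em good} if $G\del e$ has a free bracelet and, for each $v\notin S$, the graph $(G\del e)-v$ is non-binary and has all of $S$ in one component.

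Let $e$ be good and let $Q_e$ be a graphic quotient of $M\del e$. Its support is a non-empty subset of $S$, so the inner edges other than $e$ form a light set. Let $v\notin S$. The edges from $v$ to each balanced component of $(G\del e)-v$ form a cocircuit of $M\del e$, and so do the remaining edges at $v$. These cocircuits have heavy complements, so $\delta(v)-\{e\}$ is a cut of $Q_e$. For a list $\Psi$ of $|S|-1$ sets of special edges, let $Q_\Psi$ be the binary matroid whose cuts are spanned by $\Psi$ and the sets $\delta(v)$ with $v\notin S$. We have shown that
\begin{equation}\label{psi}
Q_e=Q_\Psi\del e\quad\text{for some $\Psi$.}
\end{equation}

\begin{claim}\label{special}
If all but boundedly many special edges are good, then the number of special edges is bounded.
\end{claim}

\begin{proof}[Subproof]
Suppose not. Let $\Phi$ consist of a spanning tree of each component of $G-S$, together with one edge from each component to $S$. Each component has at least two edges to $S$, so we may choose $\Phi$ to avoid a large set $Z$ of good special edges. The matroid $M/\Phi$ has rank $|S|$, and its non-loops are special. For $e\in Z$, the matroid $Q_e/\Phi$ is a graphic quotient of $M/\Phi\del e$, and a basis of its cuts can serve as $\Psi$.

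Now $Q_e/\Phi$ has at most $c=|S|^2$ parallel classes. In $M/\Phi$, each of these has rank at most two, and the loops of $Q_e/\Phi$ span at most one point $p_e$. Call a line of $M/\Phi$ long if it has more than $c+2$ points. Apart from $e$ and $p_e$, the points of a long line lie in one parallel class of $Q_e/\Phi$. So there are boundedly many long lines, and boundedly many points that are not on exactly one of them. Hence $E(M/\Phi)$ has a partition into boundedly many parts, independent of $e$, such that $Q_e/\Phi$ has a binary representation that is constant on each part, except at $e$ and $p_e$.

If one point is $p_e$ for many $e$, we make it a part of its own; otherwise we may assume that the points $p_e$ are distinct. By the pigeonhole principle, after shrinking $Z$, there are a matroid $Q=Q_\Psi$ of rank $r(M)-1$ and sets $Z_e$ of special edges, with $e\in Z_e$, such that $Q$ and $Q_e$ agree outside $Z_e$ and no edge is in more than two of the $Z_e$.

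A circuit of $M$ has boundedly many special edges. So it misses some $Z_e$, and is a union of circuits of $Q$. As $M$ is not lifted-graphic, $Q$ has a minimal non-graphic restriction $Q|Y$. This has no coloops and, by Tutte's theorem, has nullity at most ten. Identify $S$ to one vertex, and turn the loops into edges to it. In this graph, $Y$ has nullity at most $10+|S|$, and no other vertex has degree one in $Y$. So $Y$ too has boundedly many special edges, and misses some $Z_e$. This is impossible, since $Q_e$ is graphic.
\end{proof}

\begin{claim}\label{essential}
Only boundedly many vertices are in every witness.
\end{claim}

\begin{proof}[Subproof]
There are two copies of $C$ whose common vertices outside $S$ all separate the ends of $C-S_U$ in $G[U]-S_U$. Choose two copies of $C'$ similarly. For each of the four resulting pairs $(Y,Y')$, take two internally disjoint rungs with distinct ends on $Y$, and add these ends to $S$. Suppose that $v$ is in every witness but is not on $Y\cup Y'$. Then $v$ is on one of these rungs and, if the other ends at $z\in V(Y)$, then $v$ separates $Y-z$ from $Y'$ in $G-z$.

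So, if the claim fails, then one of these graphs has a long sequence of cut vertices separating two fixed sets. It follows that $G-S$ contains a long string of beads whose vertices, other than the two ends of the string, have no further neighbours outside $S$.

Without its loops, the string is connected and balanced. Make a hub for each class of edges to it from a vertex of $S$, and turn its loops into edges to one more hub. This gives a chain. Indeed, (C2) holds because each $\delta(v)$ is a cocircuit. A cycle that avoids the last hub and uses at most one hub for each vertex of $S$ is balanced. For any other cycle $O$ and any $f\in O$, each component of $O-\{f\}$ in $G$ is unbalanced, and if there are two, then each has a loop. So $O-\{f\}$ spans $f$, and (C1) holds.

The same construction applies to each of two disjoint halves of the string. By Lemma~\ref{chain}, each half has many hubs, and so has four classes at some vertex of $S$. Each half is therefore non-binary once four special edges are added. Keep these eight edges, the edges of $C\cup C'$, and two internally disjoint paths between each pair of vertices of $S$. This uses boundedly many special edges, and every other special edge is good. So~\ref{special} bounds the number of hubs, a contradiction.
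\end{proof}

Add the vertices in~\ref{essential} to $S$. Then $G$ has the following property:
\begin{itemize}
\item[(P)] after deleting at most one vertex outside $S$, there remain a witness and a component containing $S$.
\end{itemize}
Label each vertex of $G-S$ by its neighbours in $S$ and by its side of $(U,U')$. Property (P) passes from a labelled minor to the graph containing it. So, by Theorem~\ref{wqo}, some subgraph with boundedly many special edges has (P). All edges outside this subgraph are good. By~\ref{special}, there are boundedly many special edges. An edge that is in every free bracelet has its ends in $S$, so
\begin{equation}\label{few}
\text{only boundedly many edges are in every free bracelet of $G$.}
\end{equation}

There are now boundedly many lists $\Psi$. Label the vertices of $G-S$ also by their incident special edges. The property that $Q_\Psi$ is non-graphic again passes upwards from labelled minors. So Theorem~\ref{wqo} gives a subgraph $J$ with (P), consisting of a forest and boundedly many further edges, such that $Q_\Psi|J$ is non-graphic whenever $Q_\Psi$ is.

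Extend a spanning forest of $J-S$ to one of $G-S$, and let $Z$ be the set of inner edges outside both $J$ and this forest. Since $M$ is large and $3$-connected, $Z$ is large. Each $e\in Z$ is good, and lies in a cycle $O_e$ of inner edges that contains no other edge of $Z$. After shrinking $Z$, we may assume that~\eqref{psi} holds with the same $\Psi$ for all $e\in Z$. By the choice of $J$, we have $Q_\Psi=M(G^*)$ for a connected graph $G^*$ with $r(M)$ vertices. Note that $M$ and $M(G^*)$ agree on the inner edges.

\begin{claim}
$G^*$ is a framework for $M$.
\end{claim}

\begin{proof}[Subproof]
Call a vertex $z$ of $G^*$ bad if some circuit $Y$ of $M$ has exactly one edge $g$ at $z$, and $g$ is not a loop. Suppose that $z$ is bad. Every such $Y$ contains $Z$, since a circuit of $M\del e$ is a union of cycles of $G^*$ when $e\in Z$. So each $e\in Z-\{g\}$ is a coloop of $M|E(G^*-z)$. In particular, each bad vertex is on every $O_e$.

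Delete one edge of $Z-\{g\}$ from $G^*-z$. If some other edge of $Z-\{g\}$ is not now a cut-edge, then deleting it too leaves a light set. So, after at most two such deletions, the remaining edges of $Z-\{g\}$ are cut-edges. They form a forest on the components of $(G^*-z)\del Z$.

Call such a component ordinary if it has no bad vertex and is not incident with a special edge, with $g$, or with either deleted edge. The bad vertices lie in at most two components, so all but boundedly many components are ordinary. In an ordinary component, $Y$ has no cycle and no vertex of degree one. As $Z\subseteq Y$, no ordinary component is a leaf of the forest. Hence the forest has a long path of ordinary components of degree two. With the hub $z$, these give a long chain, contrary to Lemma~\ref{chain}.
\end{proof}

For each $e\in Z$, the matroid $M(G^*\del e)$ is a graphic quotient of $M\del e$. So every free bracelet of $G^*$ contains $Z$. We proved~\eqref{few} for every framework that is not $k$-thick, so $G^*$ is $k$-thick.
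\end{proof}

\end{document}
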